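# Toeplitz+Hankel matrices on non-reflexive Hardy spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ehrhardt, Hagger and Virtanen proved that a Toeplitz+Hankel matrix bounded on $H^p$, $1<p<\infty$, is the sum of a bounded Toeplitz matrix and a bounded Hankel matrix. They conjectured the same for $H^1$. We disprove this conjecture and find all pairs $0<p,q\le\infty$ for which such a splitting holds from $H^p$ to $H^q$. We then characterize the bounded Toeplitz+Hankel matrices on $H^p$ for every $0<p\le1$, with two-sided estimates for the norm and the essential norm. The compactness part of the conjecture is true, for every $0<p\le\infty$.

## 1. Introduction

Let $m$ be normalized arc length on the unit circle $\mathbb T$. Let $H^p$ be the Hardy space of the disc $\mathbb D$, viewed as a subspace of $L^p(m)$.

A matrix $A=(A_{jk})_{j,k\ge0}$ acts on polynomials by $Az^k=\sum_jA_{jk}z^j$. It is *bounded from $H^p$ to $H^q$* if $Af\in H^q$ and $\|Af\|_q\le C\|f\|_p$ for all polynomials $f$. For $p=\infty$ this defines an operator on the disc algebra; our counterexamples will act on all of $H^\infty$. The essential norm $\|A\|_e$ is the distance to the compact operators.

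We call $A$ a *T+H matrix* if
$$A_{jk}=t_{j-k}+h_{j+k+1}$$
for some complex sequences $t,h$. Equivalently, $A_{j-1,k}+A_{j+1,k}=A_{j,k-1}+A_{j,k+1}$ for $j,k\ge1$; see the proof of [EHV, Theorem 10]. A bounded T+H matrix *splits* if it is the sum of a bounded Toeplitz matrix and a bounded Hankel matrix.

For $a\in L^1$ write $T(a)=(\hat a_{j-k})$. For a sequence $\beta=(\beta_n)_{n\ge1}$ write $H(\beta)=(\beta_{j+k+1})$, and identify $\beta$ with the series $\sum_{n\ge1}\beta_nz^n$.

### Previous results

Ehrhardt, Hagger and Virtanen [EHV, Theorems 16, 17, 20 and Corollary 18] proved the following for $1<p<\infty$. Every bounded T+H matrix on $H^p$ splits, every compact one is Hankel, and
$$\|H(b)\|\le(1+c_p)\|T(a)+H(b)\|,\qquad c_p=\frac1{\sin(\pi/p)}.\tag{1.1}$$
In their Section 3 they conjectured that, on $H^1$ too, boundedness (compactness) of $T(a)+H(b)$ implies boundedness (compactness) of both summands. The later extensions [DDS, BJM] treat vector-valued $H^2$ spaces on the disc and the polydisc. I know of no earlier solution of the conjecture.

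The two summands are separately well understood [JPS, T, PV]. For example, $H(b)$ is bounded on $H^1$ exactly when $b\in BMO_{\log}$, and compact exactly when $b\in VMO_{\log}$. The operator $T(a)$ is never bounded on $H^1$ if $a$ has a jump [MV].

### New results

Let $a_0(e^{i\theta})=i(\pi-\theta)$ for $0<\theta<2\pi$, and let $\mathcal H$ be the Hilbert matrix. Put
$$A_\pm=T(a_0)\pm\mathcal H=\Big(\frac1{j-k}\pm\frac1{j+k+1}\Big)_{j,k\ge0},$$
where $1/(j-k)$ is read as $0$ when $j=k$.

**Theorem A.** *We have $\|A_+\|_{H^p\to H^p}\le3\pi$ for $1\le p\le2$, and $\|A_-\|_{H^p\to H^p}\le3\pi$ for $2\le p\le\infty$. The matrix $A_+$ does not split on $H^1$, and $A_-$ does not split on $H^\infty$. The constant $1+c_p$ in (1.1) cannot be replaced by any number smaller than $c_p/3$.*

**Theorem B.** *Let $0<p,q\le\infty$.*

1. *Every T+H matrix bounded from $H^p$ to $H^q$ splits if and only if $p<q$ or $1<q<\infty$.*
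2. *Every T+H matrix compact on $H^p$ is a Hankel matrix.*

The main theorem gives the criterion that replaces splitting when $p\le1$. For $\beta\in\ell^2$ and $w\in\mathbb D$, set
$$G_\beta(w)=\Big(\int_{\mathbb T}|\beta(z)-\beta(w)|^2\frac{1-|w|^2}{|z-w|^2}\,dm(z)\Big)^{1/2},\qquad L(w)=1+\log\frac{|1-w|}{1-|w|},$$
$$\Phi_1(\beta;w)=L(w)G_\beta(w).$$
For $0<p<1$, put $\alpha=1/p-1$, fix an integer $N>1+1/p$, and set
$$\Delta_\beta(w)=\frac1{N!}\frac{d^N}{dw^N}\big[w^{N-2}(w-1)\beta(w)\big],\qquad
\sigma_p(\delta)=\begin{cases}\delta^{1/p-2},&1/2<p<1,\\ \log^2(4/\delta),&p=1/2,\\ 1,&0<p<1/2,\end{cases}$$
$$\Phi_p(\beta;w)=\sigma_p(|1-w|)\,(1-|w|)^{N-\alpha}\,|\Delta_\beta(w)|.$$

**Theorem C.** *Let $0<p\le1$. A T+H matrix $A$ is bounded on $H^p$ if and only if $A=T(a)+H(b)$, where $a\in L^\infty$, $b\in\ell^2$, and the function*
$$\Psi(w)=\Phi_p(u;w)+\Phi_p(v;w),\qquad u_n=b_n-\hat a_{-n},\quad v_n=(-1)^n(b_n+\hat a_{-n}),$$
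*is bounded on $\mathbb D$. The pair $(a,b)$ is unique. With constants depending only on $p$ and $N$,*
$$\|A\|\asymp\|a\|_\infty+\sup_{\mathbb D}\Psi,\qquad
\|A\|_e\asymp\|a\|_\infty+\begin{cases}\limsup_{|w|\to1}\Psi(w),&p=1,\\ \limsup_{w\to1}\Psi(w),&1/2\le p<1,\\ 0,&0<p<1/2.\end{cases}$$

For $p=1$, the weight $L$ equals $1$ on the radius $[0,1)$, whereas $L(w)+L(-w)\asymp\log\frac e{1-|w|}$. The classical logarithmic weight therefore reappears when $a=0$ or $b=0$.

For $p<1/2$, the condition says simply that $(1-z)u$ and $(1-z)v$ belong to the analytic Hölder–Zygmund class of order $1/p-1$.

The cancellation behind these results takes place at the fixed points $\pm1$ of $z\mapsto\bar z$. It is related to the classical fact that conjugation behaves better on even and on odd functions; see [A].

## 2. Preliminaries

Let $P$ be the Riesz projection, $S$ multiplication by $z$, and $S^*$ the backward shift. The flip $Jf(z)=\bar zf(\bar z)$ is an isometric involution of every $L^p$. Comparing coefficients gives
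$$T(a)f=af-JH(c)f,\qquad c_n=\hat a_{-n}\quad(n\ge1).\tag{2.1}$$
Put $k_w(z)=(1-wz)^{-1}$ and $K_w=(I+J)k_w$. Then $Jk_w=(z-w)^{-1}$, so
$$(I\pm J)k_w=\frac{(1\mp w)(z\pm1)}{(1-wz)(z-w)}.\tag{2.2}$$
In particular $K_1=0$. For $\beta\in\ell^2$, let $\lambda_\beta(f)=\sum_{k\ge0}\beta_{k+1}\hat f_k$. The $j$th coefficient of $H(\beta)f$ is $\lambda_\beta(z^jf)$.

We use the following classical results [D, G].

- **Radial estimates.** We have $|f(t)|\le(1-t)^{-1/p}\|f\|_p$ for $0\le t<1$, and $\int_0^1|f|^p\,dt\le\pi\|f\|_p^p$ (Fejér–Riesz).
- **Hardy's inequality.** If $f\in H^1$, then $\sum|\hat f_j|/(j+1)<\infty$.
- **Smirnov's theorem.** $H^q\cap L^1\subset H^1$ for every $q>0$.
- **Fefferman's theorem with the Garsia norm.** $\|\lambda_\beta\|_{(H^1)^*}\asymp\sup G_\beta$.
- **Hardy–Littlewood.** If $0<p<1$ and $m_2$ is normalized area measure, then
$$\int_{\mathbb D}|f|\,d\nu\lesssim\|f\|_p,\qquad d\nu=(1-|w|)^{1/p-2}dm_2(w).\tag{2.3}$$
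- **Kolmogorov.** If $\rho$ is a finite complex measure on $\overline{\mathbb D}$ and $0<p<1$, then $\mathcal C\rho=\int k_w\,d\rho(w)$ lies in $H^p$, and
$$\|1_F\,\mathcal C\rho\|_p\lesssim m(F)^{1/p-1}\|\rho\|\qquad(F\subset\mathbb T).\tag{2.4}$$

The last result is usually stated for measures on $\mathbb T$. Sweeping $\rho$ to $\mathbb T$ with the Poisson kernel preserves $\mathcal C\rho$ and does not increase $\|\rho\|$, which gives the general case.

Each row of a matrix bounded from $H^p$ to $H^q$ defines a bounded functional, so it is a bounded sequence. If $p<\infty$, each row is the Taylor sequence of a function in $H^s$, where $s>1$ is conjugate to $\max(p,2)$. In particular the rows lie in $\ell^2$ when $p\le2$.

A Toeplitz matrix is Hankel exactly when its sequence is $2$-periodic. Thus a T+H matrix determines $t$ and $h$ up to $2$-periodic sequences.

**Lemma 2.1.** *Suppose that $(t_{j-k}+h_{j+k+1})$ splits from $H^p$ to $H^q$. Then $h$ is a bounded sequence. If $h_n\to0$, and either $p<\infty$ or $q\ge1$, then $H(h)$ is bounded from $H^p$ to $H^q$.*

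*Proof.* There is a bounded $H(h')$ with $h'-h$ $2$-periodic. Its first row shows that $h'$ is bounded. If $p<\infty$ or $q\ge1$, its first row or first column shows that $h'_n\to0$. In that case $h_n\to0$ forces $h'=h$. ∎

## 3. Recovering the Toeplitz symbol

For a T+H matrix $A$ and $l\ge1$, the matrix
$$T_l=AS^l-S^{*l}A$$
is Toeplitz, with sequence $t_{n-l}-t_{n+l}$. This device is used on $H^2$ in [DDS], and the division by $z-\bar z$ below follows [EHV, Lemma 12].

Suppose that $T_l=T(d_l)$ with $d_l\in L^1$ for every $l$. Comparing Fourier coefficients gives $(z-\bar z)d_l=(z^l-\bar z^l)d_1$. Hence
$$d_l=(z^l-\bar z^l)a,\qquad\text{where }a=\frac{d_1}{z-\bar z}.\tag{3.1}$$
If $a\in L^1$, then $\hat a_{n-1}-\hat a_{n+1}=t_{n-1}-t_{n+1}$, and therefore $A-T(a)$ is Hankel.

**Lemma 3.1.** *Let $p\le q$ and $p<\infty$, and let $T$ be a Toeplitz matrix bounded from $H^p$ to $H^q$. Suppose that $\liminf_n\|T(z^nf)\|_q\le M\|f\|_p$ for all trigonometric polynomials $f$. Then $T=T(d)$ with $\|d\|_\infty\le M$. If $p<q$, then $T=0$.*

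*Proof.* Let $(\tau_n)$ be the sequence of $T$. The first column gives $d_+=\sum_{n\ge0}\tau_nz^n\in H^q$. The first row gives $d_-=\sum_{n<0}\tau_nz^n\in L^s$ for some $1<s\le2$. Put $d=d_++d_-$. For large $n$,
$$T(z^nf)=z^nfd-(I-P)(z^nfd_-),$$
and the last term tends to $0$ in $L^s$. Fatou's lemma gives $\|df\|_q\le M\|f\|_p$.

Approximating indicator functions, we obtain $\|d1_F\|_q\le M\,m(F)^{1/p}$ for every measurable $F$. So $|d|\le M$ if $p=q$, and $d=0$ if $p<q$. Finally, $d_+=d-d_-\in H^1$ by Smirnov's theorem, so $\tau_n=\hat d_n$ for all $n$. ∎

**Proposition 3.2.** *If $0<p\le1$ and a T+H matrix $A$ is bounded on $H^p$, then $A=T(a)+H(b)$ for unique $a\in L^\infty$ and $b\in\ell^2$. Moreover $\|a\|_\infty\le\|A\|_e$.*

*Proof.* Let $f$ be a trigonometric polynomial. The rows of $A$ lie in $\ell^2$, so the first $l$ coefficients of $A(z^nf)$ tend to zero as $n\to\infty$. Hence $\limsup_n\|S^{*l}A(z^nf)\|_p\le\|A\|\|f\|_p$. Lemma 3.1 now gives $T_l=T(d_l)$ with $\|d_l\|_\infty\le2^{1/p}\|A\|$.

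Since $\sup_l|z^l-\bar z^l|=2$ almost everywhere, the function $a$ in (3.1) is bounded. Thus $A=T(a)+H(b)$, and the first row shows that $b\in\ell^2$. Uniqueness follows from the Riemann–Lebesgue lemma.

Let $C$ be compact on $H^p$. The sequence $C(z^nf)$ is relatively compact and tends to zero coefficientwise, so it tends to zero in $H^p$. By (2.1), $A(z^nf)-az^nf\to0$ in $L^2$. Therefore $\|af\|_p\le\|A-C\|\|f\|_p$ for all trigonometric polynomials $f$, and $\|a\|_\infty\le\|A-C\|$. ∎

**Proof of the "if" part of Theorem B(1).** If $p<q$, Lemma 3.1 gives $T_1=0$, so $A$ is Hankel.

Now let $1<q<\infty$. Then $\|S^{*l}\|\le\|P\|_{L^q\to L^q}$, so $M=\sup_l\|T_l\|<\infty$. For a trigonometric polynomial $f$, the functions $\bar z^nT_l(z^nf)$ are bounded in $L^q$, and each of their Fourier coefficients is eventually constant in $n$. Taking weak limits gives $T_l=T(d_l)$ with $d_l\in L^q$ and $\|d_lf\|_q\le M\|f\|_p$.

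By (3.1), $n^{-1}\sum_{l=1}^n\bar z^ld_l\to a$ almost everywhere. Fatou's lemma gives $\|af\|_q\le M\|f\|_p$. Thus $a\in L^q$, $T(a)$ is bounded, and $A-T(a)$ is a bounded Hankel matrix. ∎

**Proof of Theorem B(2).** For $p\le1$, apply Proposition 3.2. For $p\ge1$, the columns $Az^k$ form a relatively compact subset of $L^1$. Hence $A_{jk}\to0$ as $j\to\infty$, uniformly in $k$. Letting $k\to\infty$ in
$$t_{n-1}-t_{n+1}=A_{k+n,k+1}-A_{k+n+1,k}$$
shows that $t$ is $2$-periodic. ∎

## 4. Counterexamples

For a function $g$ on $(0,1)$, define
$$V_\pm g(z)=\int_0^1g(t)\,(I\pm J)k_t(z)\,dt=(1\pm\bar z)\int_0^1\frac{(1\mp t)g(t)}{|1-tz|^2}\,dt.$$
We need three bounds for these operators.

First, $\int|1-tz|^{-2}dm=(1-t^2)^{-1}$ gives $\|V_+\|_{L^1\to L^1}\le2$.

Second, for $0<\theta<\pi$ and $|g|\le1$,
$$|V_-g(e^{\pm i\theta})|\le4\sin\frac\theta2\int_0^1\frac{dt}{|1-te^{i\theta}|^2}=\frac{\pi-\theta}{\cos(\theta/2)}\le\pi.$$

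Third, by the Fejér–Riesz inequality and duality, $g\mapsto\int_0^1gk_t\,dt$ maps $L^r(0,1)$ boundedly into $H^r$ for $1<r<\infty$. Its norm is at most $\sqrt\pi$ when $r=2$. So $V_\pm$ is bounded from $L^r$ to $L^r$, with $\|V_\pm\|_{L^2\to L^2}\le2\sqrt\pi$.

We also use the zero-free function
$$\varphi(z)=\frac1{(1-z)\log^2\frac4{1-z}}\in H^1.$$
It is positive on $(0,1)$, and $\sum_j(j+1)^{-1}\int_0^1t^j\varphi(t)\,dt=\infty$. By Hardy's inequality,
$$\int_0^1\varphi(t)k_t\,dt\notin H^1.\tag{4.1}$$

**Proof of Theorem A.** We have $\mathcal Hf=\int_0^1f(t)k_t\,dt$, and (2.1) gives $T(a_0)f=a_0f+J\mathcal Hf$. Hence
$$A_\pm f=a_0f\pm V_\pm(f|_{(0,1)}).$$
By the Riesz–Thorin theorem, $\|V_\pm\|_{L^p\to L^p}\le2\pi^{1-1/p}$ in the respective ranges of $p$. Together with the Fejér–Riesz inequality and $\|a_0\|_\infty=\pi$, this gives the bound $3\pi$.

The Hilbert matrix is unbounded on $H^1$ by (4.1), and on $H^\infty$ because $\mathcal H1\notin H^\infty$. Lemma 2.1 excludes splitting.

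The last assertion follows from the formula $\|\mathcal H\|_{H^p\to H^p}=\pi c_p$ for $1<p<\infty$, proved in [DJV]. ∎

**Proof of the "only if" part of Theorem B(1).** Theorem A covers $p=q=1$ and $p=q=\infty$. Two cases remain: $q=1<p$, and $q<1$ with $q\le p$.

Let $g\ge0$ be continuous on $[0,1)$, with $\int_0^1(1-t)g\,dt<\infty$. Put
$$B_gf=\int_0^1(f(t)-f)K_t\,g(t)\,dt.$$
For a polynomial $f$, the function $(f(t)-f)K_t$ is analytic on $\overline{\mathbb D}$, since the pole at $t$ cancels. It therefore equals its Riesz projection $f(t)k_t-T(K_t)f$. The matrix of this map is
$$(t^{j+k}-1)+\big(1-\widehat{K_t}(j-k)\big).$$
For fixed $j,k$, both brackets are $O(1-t)$, because each $\widehat{K_t}(n)$ is a nonnegative power of $t$.

Suppose that
$$\|V_+(|f|g)\|_q+\|fV_+g\|_q\lesssim\|f\|_p.\tag{4.2}$$
The argument of $K_t(z)$ does not depend on $t$. So the truncated integrals defining $B_gf$ are dominated by $|V_+(|f|g)|+|fV_+g|$, and they converge in $H^q$. Thus $B_g$ is a T+H matrix bounded from $H^p$ to $H^q$, with Hankel sequence
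$$h_{n+1}=\int_0^1(t^n-1)g\,dt.$$
If $g\in L^1$, we add a constant and use $h_{n+1}=\int_0^1t^ng\,dt$ instead. This sequence tends to zero.

*Case $q=1<p\le\infty$.* Take $g=\varphi^{1/p'}\in L^{p'}(0,1)$, where $p'$ is conjugate to $p$. Estimate (4.2) follows from Hölder's inequality, the Fejér–Riesz inequality, and the boundedness of $V_+$ on $L^1$ and $L^{p'}$. If $H(h)$ were bounded, it would map $\varphi^{1/p}\in H^p$ to the function in (4.1). By Lemma 2.1, $B_g$ does not split.

*Case $q<1$, $q\le p\le\infty$.* Choose $0<\varepsilon<\min(1,1/q-1)$ such that $s=1/p-1-\varepsilon\ne0$, with $\varepsilon<1/p$ if $p<\infty$. Take $g=(1-t)^s$. Since $|1-tz|\asymp(1-t)+|1-z|$,
$$|V_+((1-t)^\tau)(z)|\lesssim|1-z|^{\min(\tau,0)}\qquad(\tau>-2,\ \tau\ne0).$$
The radial growth estimate gives $|V_+(|f|g)|\lesssim\|f\|_p|1-z|^{-1-\varepsilon}$, and this majorant lies in $L^q$. With $1/r=1/q-1/p$, we have $s>-1/r$, so $V_+g\in L^r$. This proves (4.2).

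If $p=\infty$, then $h_n\to-\infty$. If $p<\infty$, then $g\in L^1$, and the first row of $H(h)$ is the functional $f\mapsto\int_0^1fg\,dt$. This functional is unbounded: the functions $(1-xz)^{\varepsilon-1/p}$, $0<x<1$, are bounded in $H^p$, while their integrals against $g$ tend to infinity as $x\to1$. In both situations Lemma 2.1 shows that $B_g$ does not split. ∎

## 5. Reduction of Theorem C to one operator

From now on $0<p\le1$. For a bounded operator $B:H^p\to L^p$, let $\chi(B)$ be the infimum of those $\varepsilon$ for which finitely many $L^p$-balls of radius $\varepsilon$ cover the image of the unit ball. Then $\chi(B)\le\|B\|$, the function $\chi^p$ is subadditive, and $\chi$ vanishes on compact operators. By absolute continuity of the integral,
$$\limsup_n\|1_{F_n}Bf_n\|_p\le\chi(B)\qquad\text{if }\|f_n\|_p\le1\text{ and }m(F_n)\to0.\tag{5.1}$$

If $B$ takes values in $H^p$, then
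$$\chi(B)\le\|B\|_e\le4^{1/p}\chi(B),\tag{5.2}$$
by the standard argument of [LS]. The first inequality is clear. For the second, move the centres of a cover into $H^p$, at the cost of a factor $2^{1/p}$ in the radius. The dilations $D_rf(z)=f(rz)$ are compact contractions converging strongly to $I$. Hence $\limsup_{r\to1}\|B-D_rB\|\le4^{1/p}\chi(B)$.

For $\beta\in\ell^2$, put
$$E_\beta=(I+J)H(\beta).$$
Since $\|E_\beta z^k\|_2\le2\|\beta\|_2$, this is defined on all functions analytic near $\overline{\mathbb D}$.

**Proposition 5.1.** *The operator $E_\beta:H^p\to L^p$ is bounded if and only if $\Phi=\Phi_p(\beta;\cdot)$ is bounded, and $\|E_\beta\|\asymp\sup\Phi$. In that case:*

- *$\chi(E_\beta)\asymp\limsup_{|w|\to1}\Phi(w)$ if $p=1$;*
- *$\chi(E_\beta)\asymp\limsup_{w\to1}\Phi(w)$ if $1/2\le p<1$;*
- *$\chi(E_\beta)=0$ if $p<1/2$.*

**Proof of Theorem C from Proposition 5.1.** By Proposition 3.2, it suffices to consider $A=T(a)+H(b)$ with $a\in L^\infty$ and $b\in\ell^2$. Let $M_a$ be multiplication by $a$, and let $Rf(z)=f(-z)$.

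By (2.1), $A-M_a=H(b)-JH(c)$. Also $RJR=-J$ and $RH(v)R=-H(b+c)$. Therefore
$$E_u=(I+J)(A-M_a),\qquad RE_vR=-(I-J)(A-M_a),$$
and
$$A=M_a+\tfrac12E_u-\tfrac12RE_vR.$$
So $A$ is bounded exactly when $E_u$ and $E_v$ are. Using $\|a\|_\infty\le\|A\|_e$ and (5.2), we obtain
$$\|A\|\asymp\|a\|_\infty+\|E_u\|+\|E_v\|,\qquad\|A\|_e\asymp\|a\|_\infty+\chi(E_u)+\chi(E_v).$$
Now apply Proposition 5.1. ∎

It remains to prove Proposition 5.1. We abbreviate $E=E_\beta$, $\Gamma=H(\beta)$, $\lambda=\lambda_\beta$, $G=G_\beta$ and $\Delta=\Delta_\beta$. For $w\in\mathbb D$ we write
$$y=1-|w|,\qquad\delta=|1-w|\ge y.$$

## 6. Proof of Proposition 5.1 for $p=1$

**Lemma 6.1.** *We have $\|K_w\|_1\lesssim L(w)$. If $y\le1/16$, there is an arc $F_w$ with $m(F_w)\lesssim\sqrt y$ and $\|1_{F_w}K_w\|_1\gtrsim L(w)$.*

*Proof.* By (2.2),
$$|K_w(z)|=\frac{\delta\,|1+z|}{|z-w|\,|z-\bar w|}.$$
On $|1-z|>2\delta$ this is at most $8\delta/|1-z|^2$, whose integral is $O(1)$. On $|1-z|\le2\delta$ use $|K_w|\le|z-w|^{-1}+|z-\bar w|^{-1}$, whose integral there is $O(1+\log(\delta/y))$.

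For the lower bound, assume by symmetry that $w=|w|e^{i\theta}$ with $0\le\theta\le\pi$. Let $t$ range over $[y,2\sqrt{y\delta}]\subset(0,\pi/4)$.

- If $\theta\le\pi/2$, take $z=e^{i(\theta+t)}$. Then $|z-w|\le2t$, $|1+z|\gtrsim1$, and $|z-\bar w|\le2t+2\delta\le6\delta$.
- If $\theta>\pi/2$, take $z=e^{i(\theta-t)}$. Then $|z-w|\le2t$ and $\delta\ge1$. Also $|1+w|\le\pi-\theta+t\lesssim|1+z|$, so $|z-\bar w|\lesssim|1+z|$.

In both cases $|K_w(z)|\gtrsim1/t$. These points $z$ form the arc $F_w$, and $\int dt/t=\log(2\sqrt{\delta/y})\ge L(w)/2$. ∎

As in Bonsall's kernel test [B], we use the unit vectors $e_w=(1-|w|^2)^{1/2}k_w$ of $H^2$. Since $\Gamma k_w=(\beta(z)-\beta(w))/(z-w)$,
$$G(w)=\|\Gamma e_w\|_2=\max\{|\lambda(e_wh)|:h\in H^2,\ \|h\|_2\le1\}.\tag{6.1}$$
When $G(w)>0$, the maximum is attained at the unit vector $h_w$ with coefficients $\overline{\lambda(z^je_w)}/G(w)$. Note that $\|e_wh\|_1\le\|h\|_2$.

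Every bounded functional $\Lambda$ on $H^2$ has the form $\lambda_{\beta'}$ for some $\beta'\in\ell^2$. So (6.1) and Fefferman's theorem give
$$|\Lambda(f)|\lesssim\|f\|_1\sup_{w\in\mathbb D,\ \|h\|_2\le1}|\Lambda(e_wh)|.\tag{6.2}$$

Write $\|\cdot\|_{2\to2}$ for the operator norm on $H^2$. The bilinear form of $\Gamma S^n$ is $(f,g)\mapsto\lambda(z^nfg)$, and $\lambda(z^nf)=\widehat{Ef}(n)$ for $n\ge0$. Hence
$$\|\Gamma S^n\|_{2\to2}\le\sup_{\|f\|_1\le1}|\lambda(z^nf)|=\sup_{\|f\|_1\le1}|\widehat{Ef}(n)|.\tag{6.3}$$
In particular $\|\Gamma\|_{2\to2}\le\|E\|$ and $\|\Gamma\|_{2\to2}\lesssim\sup G$. So $\Gamma$ is bounded on $H^2$ under either hypothesis of the proposition.

Let $h\in H^2$ and $g=\Gamma h$. Then $g(w)=\lambda(k_wh)$, and
$$\Gamma(k_wh)=\sum_{n\ge0}w^nS^{*n}g=\frac{zg-wg(w)}{z-w}.$$
Thus $\Gamma(e_wh)=zg\,Je_w-w\lambda(e_wh)Jk_w$. Applying $I+J$ and the Cauchy–Schwarz inequality gives the key estimate
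$$\big\|E(e_wh)+w\lambda(e_wh)K_w\big\|_1\le2\|\Gamma h\|_2.\tag{6.4}$$

**The norm.** Suppose $\Phi$ is bounded. By (6.1), (6.4) and Lemma 6.1, $\|E(e_wh)\|_1\lesssim\sup\Phi$ whenever $\|h\|_2\le1$. Apply (6.2) to $\Lambda(f)=\int\psi\,Ef\,dm$ with $\|\psi\|_\infty\le1$. This gives $\|E\|\lesssim\sup\Phi$.

Conversely, suppose $E$ is bounded. For $y>1/16$, we have $\Phi(w)\lesssim G(w)\le\|E\|$. For $y\le1/16$ and $G(w)>0$, (6.4) and Lemma 6.1 give
$$\Phi(w)\lesssim\|1_{F_w}E(e_wh_w)\|_1+\|\Gamma h_w\|_2.\tag{6.5}$$
The right side is at most $2\|E\|$.

**Lower bound for $\chi(E)$.** Let $\ell=\limsup_{|w|\to1}\Phi(w)$, and assume $\ell>0$. Let $w$ run through a sequence with $y\to0$ and $\Phi(w)\to\ell$. Eventually $G(w)\gtrsim\ell/\log(2/y)$, whereas
$$|\lambda(z^je_w)|\le\|E\|\,\|e_w\|_1\lesssim\|E\|\sqrt y\,\log(2/y).$$
So $h_w\to0$ coefficientwise. Therefore $\limsup\|\Gamma h_w\|_2\le\|\Gamma S^n\|_{2\to2}$ for every $n$.

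Apply the Riemann–Lebesgue lemma to the centres of a finite cover of the image under $E$ of the unit ball. By (6.3), this gives $\limsup_n\|\Gamma S^n\|_{2\to2}\le\chi(E)$. Now (5.1) and (6.5) yield $\ell\lesssim\chi(E)$.

**Upper bound for $\chi(E)$.** For $r<1$, the entries of $H(D_r\beta)$ are absolutely summable, so $E_{D_r\beta}$ is compact. By the norm estimate,
$$\chi(E)\lesssim\sup_w\Phi_1(\beta-D_r\beta;w).\tag{6.6}$$

Put $x=(1-r|w|)/(1-|w|)\ge1$. Since $H(D_r\beta)k_w=rD_r\Gamma k_{rw}$, we have
$$G_{D_r\beta}(w)\le(2/x)^{1/2}G(rw).$$
Since $|1-w|\le2|1-rw|$, we also have $L(w)\le L(rw)+\log2x$. Hence $\Phi_1(D_r\beta;w)\lesssim\Phi(rw)$, uniformly in $r$ and $w$.

Fix $r_0<1$. If $r>r_0$ and $|w|>r_0$, it follows that
$$\Phi_1(\beta-D_r\beta;w)\lesssim\sup_{|w'|>r_0^2}\Phi(w').$$
If $|w|\le r_0$, the left side is at most $C(r_0)\|\beta-D_r\beta\|_2$. Let $r\to1$ in (6.6), and then $r_0\to1$. We obtain $\chi(E)\lesssim\ell$. ∎

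## 7. Proof of Proposition 5.1 for $p<1$

Write $\sigma=\sigma_p$ and $\omega(\delta)=\delta\sigma(\delta)$. For $0<\delta\le2$,
$$\sigma(\delta)^p\asymp\int_0^\pi\frac{dt}{(\delta+t)^{2p}},\qquad\sigma(\delta/2)\asymp\sigma(\delta),\qquad\delta^\alpha\lesssim\omega(\delta).\tag{7.1}$$
Also $\omega(\delta)\to0$ as $\delta\to0$. Expanding the definition of $\Delta$ gives
$$\Delta(w)=\sum_{k\ge0}\binom{k+N}N(\beta_{k+1}-\beta_{k+2})w^k=\lambda\big((1-z)k_w^{N+1}\big).\tag{7.2}$$

### Lower bounds

Let $f$ be analytic near $\overline{\mathbb D}$, and put $g=\Gamma(zf)$. Then
$$\Gamma f=zg+\lambda(f),\qquad\Gamma(z^2f)=\bar zg-\bar z\lambda(zf).$$
The flip commutes with multiplication by $z+\bar z$, and $(I+J)1=(I+J)\bar z=1+\bar z$. Therefore
$$E((1+z^2)f)=(z+\bar z)E(zf)+(1+\bar z)\lambda((1-z)f).$$
For $0<r<1$ let $Q_r=(1+r^2)z-r(1+z^2)$, which equals $z|1-rz|^2$ on $\mathbb T$. The last identity becomes
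$$r\,\lambda((1-z)f)\,\frac{1+\bar z}{|1-rz|^2}=E(zf)-\frac{E(Q_rf)}{|1-rz|^2}.\tag{7.3}$$

Take $f=k_w^{N+1}$ and $r=1-\delta/4\ge1/2$. On $\mathbb T$,
$$\delta/4\le|1-rz|\le|1-wz|+2\delta\le\frac{3\delta}{y}|1-wz|.$$
Recall that $\|k_w^j\|_p\lesssim y^{1/p-j}$ when $jp>1$, and that $(N-1)p>1$. It follows that
$$f_1=y^{N-\alpha}zf,\qquad f_2=y^{N-\alpha}\delta^{-2}Q_rf$$
are bounded in $H^p$, uniformly in $w$. By (7.2) and (7.3), for every measurable $F\subset\mathbb T$,
$$y^{N-\alpha}|\Delta(w)|\,\Big\|1_F\frac{1+z}{|1-rz|^2}\Big\|_p\lesssim\|1_FEf_1\|_p+\|1_FEf_2\|_p.\tag{7.4}$$

For $F=\mathbb T$, the norm on the left is comparable to $\sigma(\delta)$. Hence $\sup\Phi\lesssim\|E\|$.

If $p\ge1/2$ and $\delta$ is small, the same comparison holds for $F=\{e^{it}:0<t<\sqrt\delta\}$, because $\int_0^{\sqrt\delta}(\delta+t)^{-2p}dt\asymp\sigma(\delta)^p$. By (5.1), $\limsup_{w\to1}\Phi(w)\lesssim\chi(E)$.

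### A local estimate for Cauchy transforms

**Lemma 7.1.** *Let $\eta\in\mathbb T$ and $0<\varepsilon\le2$. Let $\rho$ be a finite complex measure on $\{w\in\mathbb D:|w-\eta|\le\varepsilon\}$. Then*
$$\|\mathcal C\rho-\rho(\mathbb D)k_\eta\|_p\lesssim\omega(\varepsilon)\|\rho\|.\tag{7.5}$$
*If $p<1/2$, $\eta=1$ and $\kappa=z/(1-z)^2\in H^p$, then*
$$\Big\|\mathcal C\rho-\rho(\mathbb D)k_1-\kappa\int(w-1)\,d\rho\Big\|_p\le o(\varepsilon)\|\rho\|\tag{7.6}$$
*as $\varepsilon\to0$, uniformly in $\rho$.*

*Proof.* By rotation assume $\eta=1$. Let $F=\{z\in\mathbb T:|1-z|\le2\varepsilon\}$. By (2.4), the contribution of $F$ to (7.5) is $O(\varepsilon^\alpha\|\rho\|)$. Off $F$,
$$|k_w-k_1|=\frac{|w-1|}{|1-wz|\,|1-z|}\le\frac{2\varepsilon}{|1-z|^2}.$$
Now (7.1) proves (7.5).

If $p<1/2$, then $\alpha>1$. The contribution of $F$ to (7.6) is $O(\varepsilon^\alpha+\varepsilon\|1_F\kappa\|_p)\|\rho\|=o(\varepsilon)\|\rho\|$. Off $F$,
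$$|k_w-k_1-(w-1)\kappa|\le\frac{2\varepsilon^2}{|1-z|^3}.$$
The functions $\varepsilon|1-z|^{-3}1_{\mathbb T\setminus F}$ tend to zero almost everywhere and are dominated by $|1-z|^{-2}\in L^p$. This proves (7.6). ∎

### Upper bound for the norm

Suppose $M=\sup\Phi<\infty$. For $n\ge0$ let
$$\delta_n=2^{1-n},\qquad\Omega_n=\{w\in\mathbb D:\delta_n/2<|1-w|\le\delta_n\},\qquad M_n=\sup_{\Omega_n}\Phi.$$
Define
$$d\mu(w)=N\,\frac{\Delta(\bar w)}{1-w}\,(1-|w|^2)^{N-1}dm_2(w).$$
With $\nu$ as in (2.3), the definition of $\Phi$ gives
$$d|\mu|\lesssim\frac{M_n}{\omega(\delta_n)}\,d\nu\quad\text{on }\Omega_n.\tag{7.7}$$
Since $\nu(\Omega_n)\lesssim\delta_n^{\alpha+1}$, the measure $\mu$ is finite by (7.1).

Integration in polar coordinates and (7.2) give
$$\int w^k(1-w)\,d\mu=\beta_{k+1}-\beta_{k+2}.$$
Thus $\int w^kd\mu-\beta_{k+1}$ is independent of $k$. It tends to zero, so it vanishes. Consequently $\Gamma f=\mathcal C(f\mu)$ for polynomials $f$. By (2.4),
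$$Ef=\sum_nE_nf\quad\text{in }L^p,\qquad E_nf=(I+J)\,\mathcal C(f1_{\Omega_n}\mu).$$

To sum these pieces, we localize with the analytic functions
$$\phi_n(z)=\frac{\delta_n(1-z)}{(1-z+\delta_n)^2}.$$
Since $|1-z+\delta_n|\asymp|1-z|+\delta_n$ on $\overline{\mathbb D}$, we have $|\phi_n|\asymp1$ on $\Omega_n$ and $\sum_n|\phi_n|^p\lesssim1$ on $\mathbb T$. Applying (2.3) to each $\phi_nf$ gives
$$\sum_n\Big(\int_{\Omega_n}|f|\,d\nu\Big)^p\lesssim\sum_n\|\phi_nf\|_p^p\lesssim\|f\|_p^p.\tag{7.8}$$

Since $(I+J)k_1=0$, estimates (7.5) and (7.7) give $\|E_nf\|_p\lesssim M_n\int_{\Omega_n}|f|\,d\nu$. By (7.8),
$$\Big\|\sum_{n\ge n_0}E_n\Big\|\lesssim\sup_{n\ge n_0}M_n.\tag{7.9}$$
Taking $n_0=0$ proves $\|E\|\lesssim M$.

### Upper bound for $\chi(E)$

We first show that each $E_n$ is compact. Fix $n$ and put $\mu'=1_{\Omega_n}\mu$, so that $|\mu'|\le C_n\nu$ for some constant $C_n$. Let $1/\varepsilon\ge4$ be an integer. Divide the annulus $1-\varepsilon<|w|<1$ into $1/\varepsilon$ equal sectors $U_j$, so that $|w-\eta_j|\le8\varepsilon$ on $U_j$, where $\eta_j=e^{2\pi ij\varepsilon}$. The functions
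$$\psi_j(z)=\Big(\frac{\varepsilon}{1+\varepsilon-\bar\eta_jz}\Big)^N$$
satisfy $|\psi_j|\asymp1$ on $U_j$. Since $Np>1$, they also satisfy $\sum_j|\psi_j|^p\lesssim1$ on $\mathbb T$. As in (7.8),
$$\sum_j\Big(\int_{U_j}|f|\,d\nu\Big)^p\lesssim\|f\|_p^p,$$
uniformly in $\varepsilon$.

By (7.5), the operator $f\mapsto\mathcal C(f\mu')$ therefore differs in norm by $O(C_n\omega(8\varepsilon))$ from
$$f\mapsto\mathcal C\big(f1_{\{|w|\le1-\varepsilon\}}\mu'\big)+\sum_j\Big(\int_{U_j}f\,d\mu'\Big)k_{\eta_j}.$$
The first term maps the unit ball to functions that are analytic and uniformly bounded on a fixed neighbourhood of $\overline{\mathbb D}$, so it is compact. The second term is bounded and has finite rank. Letting $\varepsilon\to0$ shows that $E_n$ is compact.

It now follows from (7.9) that
$$\chi(E)\lesssim\limsup_nM_n=\limsup_{w\to1}\Phi(w).$$
This completes the proof for $1/2\le p<1$.

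Finally, let $p<1/2$, so that $\omega(\delta)=\delta$. By (7.6) and (7.7), there are numbers $\varepsilon_n\to0$ such that
$$\Big\|E_nf-\Big(\int_{\Omega_n}(w-1)f\,d\mu\Big)(I+J)\kappa\Big\|_p\le\varepsilon_nM\int_{\Omega_n}|f|\,d\nu.$$
Since $|1-w|\,d|\mu|\lesssim M\,d\nu$, the functional $f\mapsto\sum_{n\ge n_0}\int_{\Omega_n}(w-1)f\,d\mu$ is bounded on $H^p$. By (7.8), the operator $\sum_{n\ge n_0}E_n$ is within $O(M\sup_{n\ge n_0}\varepsilon_n)$ of an operator of rank at most one. Letting $n_0\to\infty$ gives $\chi(E)=0$.

This proves Proposition 5.1, and with it Theorem C. ∎

## References

[A] K. F. Andersen, *Weighted norm inequalities for Hilbert transforms and conjugate functions of even and odd functions*, Proc. Amer. Math. Soc. 56 (1976), 99–107.

[BJM] K. Babbar, M. Javed and A. Maji, *Generalization of Toeplitz + Hankel operators in the polydisc*, arXiv:2606.23747.

[B] F. F. Bonsall, *Boundedness of Hankel matrices*, J. London Math. Soc. (2) 29 (1984), 289–300.

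[DDS] N. Das, S. Das and J. Sarkar, *Paired and Toeplitz + Hankel operators*, arXiv:2404.05435.

[DJV] M. Dostanić, M. Jevtić and D. Vukotić, *Norm of the Hilbert matrix on Bergman and Hardy spaces and a theorem of Nehari type*, J. Funct. Anal. 254 (2008), 2800–2815.

[D] P. L. Duren, *Theory of $H^p$ Spaces*, Academic Press, 1970.

[EHV] T. Ehrhardt, R. Hagger and J. A. Virtanen, *Bounded and compact Toeplitz+Hankel matrices*, Studia Math. 260 (2021), 103–120; arXiv:2007.04744.

[G] J. B. Garnett, *Bounded Analytic Functions*, revised first edition, Springer, 2007.

[JPS] S. Janson, J. Peetre and S. Semmes, *On the action of Hankel and Toeplitz operators on some function spaces*, Duke Math. J. 51 (1984), 937–958.

[LS] A. Lebow and M. Schechter, *Semigroups of operators and measures of noncompactness*, J. Funct. Anal. 7 (1971), 1–26.

[MV] S. Miihkinen and J. A. Virtanen, *Toeplitz operators with piecewise continuous symbols on the Hardy space $H^1$*, arXiv:1808.01788.

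[PV] M. Papadimitrakis and J. A. Virtanen, *Hankel and Toeplitz transforms on $H^1$: continuity, compactness and Fredholm properties*, Integral Equations Operator Theory 61 (2008), 573–591.

[T] V. A. Tolokonnikov, *Hankel and Toeplitz operators in Hardy spaces*, J. Soviet Math. 37 (1987), 1359–1364.
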